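# A group of cohomological dimension four and rational cohomological dimension two

Claude

*Autonomous unpublished manuscript*

## 1. Outline.

Write $\mathrm{cd}_RG$ for the cohomological dimension of a group $G$ over a non-zero ring $R$, and $\mathrm{cd}\,G$ when $R=\mathbb Z$. Bestvina [1] found finite-index subgroups of Coxeter groups with $\mathrm{cd}=3$ and $\mathrm{cd}_{\mathbb Q}=2$. Dicks and Leary [8] determined the dimension of one such group over every ring: it is two when $2R=R$, and three otherwise. Dranishnikov [9] gave hyperbolic examples, and in [10] he constructed Markov compacta of arbitrarily large dimension and rational dimension one. For groups, direct products widen the gap between the two dimensions but raise the rational dimension as well. As far as we know, $2/3$ has remained the least known value of $\mathrm{cd}_{\mathbb Q}G/\mathrm{cd}\,G$ for $G$ of finite cohomological dimension. A question of P. H. Kropholler, recorded as Question 5 in Section 9 of [8], asks whether there is a group with $\mathrm{cd}=4$ and $\mathrm{cd}_{\mathbb Q}=2$.

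We answer this question. Our main result, Theorem 9, gives a group $G$ with a finite four-dimensional Eilenberg–Mac Lane space such that, for every non-zero ring $R$,
$$\mathrm{cd}_RG=\begin{cases}2&\text{if }2R=R,\\ 4&\text{if }2R\neq R.\end{cases}$$
It follows that every pair $(r,d)$ with $1\le r\le d\le 2r$ is the pair of rational and integral dimensions of a group with a finite Eilenberg–Mac Lane space, except perhaps when $r$ is odd and $d=2r$. We have not been able to decide whether $d>2r$ can occur.

The construction has three parts. In Section 3 we build a Coxeter group $\Gamma$ whose nerve is a non-orientable three-dimensional pseudo-manifold, together with a list of triples of generators. In Section 4 we prove a vanishing theorem in degrees three and four for those $\mathbb Z[1/2]\Gamma$-modules in which no non-zero element is negated by all three members of a listed triple. In Sections 5 and 6 we kill a large *odd* power of the product of each triple, and pass to a torsion-free subgroup of finite index. This adds only 2-cells, so the fundamental class modulo two survives, while the oddness of the powers supplies the hypothesis of the vanishing theorem.

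The quotient is controlled by the Dehn filling theory of Dahmani, Guirardel and Osin [4] and Sun [18]. Petrosyan and Sun [16] and Fournier-Facio and Sun [12] have used that theory to control cohomological dimension; here it is used to lower the dimension over some rings and not others. The way vanishing spreads from one generator to the next in Section 4 is related to the arguments with q-normal subgroups of Peterson and Thom [15].

Section 7 contains two short negative results. The first shows that no Coxeter group with a three-dimensional nerve would have sufficed. The second concerns Question 2 of [8].

## 2. Introduction.

All Coxeter systems $(\Gamma,V)$ will have $V$ finite, and $m(s,t)$ denotes the order of $st$. The *nerve* $K=K(\Gamma,V)$ is the simplicial complex of those non-empty subsets of $V$ that generate finite subgroups. We give the Davis complex $D$ its cell structure by Coxeter polytopes. Its vertex set is $\Gamma$, and it has one cell of dimension $|T|$ for each coset $w\langle T\rangle$ with $\langle T\rangle$ finite. It is a proper CAT(0) space on which $\Gamma$ acts properly and cocompactly, and every finite subgroup of $\Gamma$ is conjugate into a finite special subgroup. For these facts see [5].

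**Definition.** A *free triple* is a subset $J=\{a,b,c\}$ of $V$ with $m(a,b)=m(b,c)=m(c,a)=\infty$. We fix an ordering of $J$ and put $g_J=abc$. We write $J^\perp$ for the set of $t\in V$ such that $m(t,s)=2$ for every $s\in J$.

**Lemma 1.** *If $J$ is a free triple and $J^\perp$ has just one element, then $g_J$ is a rank one isometry of $D$.*

**Proof.** By a theorem of Caprace and Fujiwara ([3], Proposition 4.5), an element that is not of rank one lies in a parabolic subgroup $H$ which is finite, or the product of a finite and an affine parabolic subgroup, or the product $H_1\times H_2$ of two infinite parabolic subgroups. Any parabolic subgroup containing $g_J$ contains $\langle J\rangle$ ([14], Theorem 3.4). Since $\langle J\rangle$ is not virtually abelian, only the last case needs attention.

In that case each of the reflections $a,b,c$ lies in one of the two factors. No two of them commute, so they lie in the same factor, and hence $\langle J\rangle$ has infinite centraliser. But the centraliser of an infinite irreducible special subgroup $\langle J\rangle$ is $\langle J^\perp\rangle$ ([6], or [13], Section 3.1), which here has order two. $\square$

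Two elements of infinite order are *commensurable* if they have conjugate non-zero powers. The next statement assembles known results.

**Theorem 2.** *Each rank one element $g$ of $\Gamma$ lies in a unique maximal virtually cyclic subgroup $E(g)$, and commensurable elements give conjugate subgroups. Let $g_1,\ldots,g_r$ be pairwise non-commensurable rank one elements, and put $E_i=E(g_i)$. There is a finite set $\Phi\subseteq\Gamma-\{1\}$ with the following property. If $N_i$ is a normal subgroup of $E_i$ disjoint from $\Phi$ for each $i$, and $N$ is the normal closure in $\Gamma$ of the $N_i$, then there are left transversals $T_i$ for $E_iN$ in $\Gamma$ such that $N$ is the free product of the groups $tN_it^{-1}$, for $1\le i\le r$ and $t\in T_i$.*

**Proof.** Petyt, Spriano and Zalloum ([17], Section 1.1) construct a hyperbolic $\Gamma$-space on which every rank one element is loxodromic and satisfies the WPD condition. By [4], Lemma 6.5 and Theorem 6.8, the groups $E(g)$ exist and the family $\{E_i\}$ is hyperbolically embedded in $\Gamma$. The free product decomposition is the Cohen–Lyndon property for such families ([18], Theorem 5.1; see also [16], Section 3). $\square$

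For a $\Gamma$-module $M$ and a subset $T$ of $V$, define
$$M_T=\{x\in M\mid tx=-x\ \text{ for all } t\in T\}.$$
The simplicial chains on $K$ in which the coefficient of each simplex $T$ lies in $M_T$ form a subcomplex $C_*(K;M_\bullet)$ of $C_*(K;M)$. We write $H_*(K;M_\bullet)$ for its homology.

**Lemma 3.** *Let $N$ be a torsion-free normal subgroup of $\Gamma$, let $R$ be a commutative ring, and let $I$ be an injective $R$-module. Let $M$ be the module of all functions $\phi:\Gamma/N\to I$, with $(\gamma\phi)(w)=\phi(w\gamma)$. Then for $j\ge1$,*
$$\mathrm{Hom}_R\bigl(H_c^{j+1}(D/N;R),I\bigr)\cong H_j(K;M_\bullet).$$

**Proof.** The group $N$ permutes the cells of $D$ freely. So the left-hand side is the homology in degree $j+1$ of the complex of $N$-invariant, possibly infinite, chains on $D$ with coefficients in $I$.

Order $V$. The edges of the cell $w\langle T\rangle$ at its vertex $w$ are indexed by $T$, and so they determine an orientation $[w,T]$ of that cell. For $t\in T$ we have $[wt,T]=-[w,T]$. An invariant chain is therefore the same thing as a family of elements $\phi_T\in M_T$, where $\phi_T(w)$ is the coefficient of $[w,T]$.

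The cell $[w,T-\{t\}]$ is a face of exactly one cell of type $T$, namely $[w,T]$. Its incidence number is, up to an overall sign, that of $T-\{t\}$ in the simplex $T$. Hence in positive degrees the complex is $C_*(K;M_\bullet)$, shifted by one. $\square$

## 3. A Coxeter group.

Let $F$ be a closed oriented surface of genus $999$. Let $P$ be a closed disc in $F$, let $P^+$ be a slightly larger disc, and let $B$ be a set of $k=2000$ points on the boundary of $P$. Let $f:\Sigma\to F$ be the double cover that is branched at $B$ and trivial outside $P^+$, oriented so that $f$ preserves orientation. A closed curve $c$ in $F-P^+$ has two lifts, which we call $c'$ and $c''$.

**Lemma 4.** *There is an oriented handlebody $U$ with boundary $\Sigma$ having the following property. Let $\alpha$ be a homomorphism from $H_1(U)$ to a $\mathbb Z[1/2]$-module such that $\alpha(c')+\alpha(c'')=0$ for every closed curve $c$ in $F-P^+$. Then $\alpha$ vanishes on the image of $H_1(f^{-1}(P))$.*

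**Proof.** The surface $f^{-1}(P^+)$ has genus $999$ and two boundary circles, each of which is null-homologous in $\Sigma$. So the image of its first homology in $H_1(\Sigma)$ has a symplectic basis $x_i,y_i$, with $1\le i\le 999$. Take curves $a_i,b_i$ in $F-P^+$ forming a symplectic basis for $H_1(F)$, and consider the classes
$$x_i+a_i'+a_i'',\qquad 2y_i-b_i'-b_i''\qquad(1\le i\le 999).$$
All of their intersection numbers vanish; the only case needing a calculation gives $2-1-1=0$. They therefore lie in a Lagrangian direct summand of $H_1(\Sigma)$.

The symplectic group is transitive on Lagrangian summands, and is realised by homeomorphisms of $\Sigma$ ([11], Theorem 6.4). So there is a handlebody $U$ in which all these classes vanish. For $\alpha$ as in the statement we obtain $\alpha(x_i)=0$ and $2\alpha(y_i)=0$. $\square$

Let $K$ be the space obtained from $U$ by identifying points of $\Sigma$ that have the same image under $f$, and let $q:U\to K$ be the quotient map. We regard $F$ as a subspace of $K$.

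Give $F$ a regular cell structure in which $P$ is a 2-cell and the points of $B$ are among the vertices, and lift it to $\Sigma$. Extend it to $U$ by taking product cells $c\times[0,1]$ in a collar and triangulating the remainder, subdividing $\Sigma\times\{1\}$ as necessary. The map $q$ is injective on each closed cell, so $K$ is a regular cell complex too.

Now pass to barycentric subdivisions. Let $A$ be the graph in $K$ spanned by the barycentres of the cells of dimensions 0 and 1, and let $A'$ be the graph spanned by those of dimensions 2 and 3. We call the edges of $A$ and $A'$ *long edges*, and we call the tetrahedra *blocks*. We use the same words for their lifts to $U$ and to its covering spaces. Each block is the join of a long edge of $A$ and a long edge of $A'$, and these two are said to be *opposite*. Two blocks with a common triangle have a common long edge.

Let $P_1$ be one of the two lifts of $P$ to $\Sigma$, and let $e_0$ be the long edge joining the barycentres of $P_1$ and $P_1\times[0,1]$. The link of $e_0$ in $U$ is $\partial P_1$, and its link in $K$ is $\partial P$, which contains $B$. Fix a long edge $e_0'$ in this link.

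Finally, divide every long edge into $2\ell+2$ edges, where $\ell$ will be chosen in Lemma 5. Each block becomes the join of two paths. From now on $U$ and $K$ carry these triangulations, and $V$ denotes the vertex set of $K$. A vertex is *even* or *odd* according to the parity of its distance from the ends of a long edge containing it. Thus each long edge has $\ell$ interior even vertices, and the points of $B$ are even. We record the following properties.

* $K$ is a flag complex, since barycentric subdivisions are flag and subdividing an edge preserves this property.
* $A$ and $A'$ are disjoint full subcomplexes, and each tetrahedron is the join of an edge of $A$ and an edge of $A'$. Each edge of $A$ or $A'$ has one even end and one odd end, and each odd vertex has exactly two neighbours in its own graph.
* A simplex of $K$ that is not in $F$ has one lift to $U$, while each edge and each triangle of $F$ has two. Every triangle of $K$ is a face of exactly two tetrahedra.

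**Definition.** A *rule* is a pair $(t,J)$, where $J$ is a set of three even vertices of one of the graphs $A$, $A'$, and $t$ is a vertex of the other graph that is adjacent in $K$ to all three. The *graph* of a set of rules has vertex set $V$, and has an edge $\{t,s\}$ whenever $(t,J)$ is in the set and $s\in J$.

**Lemma 5.** *For $\ell$ sufficiently large there is a set $\mathcal T$ of rules with the following properties.*

*i) The interior even vertices of $e_0$ and $e_0'$ can be arranged in a sequence so that, for each term $t$, there is a rule $(t,J)\in\mathcal T$ in which $J$ consists of earlier terms and points of $B$.*

*ii) Whenever $e$ and $e'$ are opposite long edges, in either order, and $t$ is any vertex of $e$, there is a rule $(t,J)\in\mathcal T$ in which $J$ consists of interior even vertices of $e'$.*

*iii) The graph of $\mathcal T$ has no cycle of length four.*

**Proof.** We choose the rules one at a time, and the three members of each $J$ one at a time. Suppose that all valencies in the graph built so far are at most $\delta$. Then at most $\delta+\delta^3$ vertices are joined to a given $t$ by a path of length one or three. An edge from $t$ to any other vertex is new and creates no cycle of length four. The *load* of a vertex is the number of sets $J$ so far chosen that contain it.

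We begin with i). Assume that $\ell\ge k$, and let $u_1,\ldots,u_\ell$ and $u_1',\ldots,u_\ell'$ be the interior even vertices of $e_0$ and $e_0'$. Arrange them as
$$u_1,\ldots,u_k,\ u_1',\ u_{k+1},\ u_2',\ u_{k+2},\ \ldots,\ u_\ell,\ u'_{\ell-k+1},\ldots,u'_\ell .$$
The candidates for membership of the triple for $u_i$ are the points of $B$ and the earlier $u_j'$. The candidates for $u_i'$ are the earlier $u_j$. In either case there are at least $\max(k,i)$ candidates, and their total load is less than $3i$.

We use only candidates whose current load is at most six, so that valencies never exceed ten. The number of such candidates is at least $4k/7$, which is greater than $10+10^3$. Hence a choice can always be made.

For ii), let $\kappa$ be the number of ordered pairs of opposite long edges, which does not depend on $\ell$. We need $\kappa(2\ell+3)\le3\kappa\ell$ further rules, of which at most $\kappa$ have any given first entry. Count loads afresh, and use only vertices of current load less than $18\kappa$. Then valencies never exceed $\delta=10+21\kappa$. The total load is at most $9\kappa\ell$, so at least $\ell/2$ of the interior even vertices of any long edge remain available. It suffices to take $\ell/2>\delta+\delta^3$. $\square$

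Fix such an $\ell$ and $\mathcal T$. Define a Coxeter system $(\Gamma,V)$ by setting, for distinct $s,t\in V$,
$$m(s,t)=\begin{cases}\infty&\text{if $s$ and $t$ are not adjacent in $K$,}\\ 2&\text{if $\{s,t\}$ is an edge of $A$, of $A'$, or of the graph of $\mathcal T$,}\\ 2&\text{if $s$ and $t$ are adjacent in $K$ and are both odd,}\\ 3&\text{otherwise.}\end{cases}$$

**Proposition 6.** *The nerve of $(\Gamma,V)$ is $K$, and each finite special subgroup is a direct product of symmetric groups with their standard generators. For each $(t,J)\in\mathcal T$, the set $J$ is a free triple and $J^\perp=\{t\}$.*

**Proof.** A tetrahedron of $K$ has vertices $s,s'\in A$ and $t,t'\in A'$, with $s,t$ odd and $s',t'$ even. The only pairs among them that can have label 3 are the consecutive pairs in the sequence $s,t',s',t$. So its Coxeter diagram is a subgraph of the diagram of the symmetric group of degree five. Since $K$ is flag, a set of vertices that is not a simplex contains a pair labelled $\infty$. This proves the first sentence.

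Let $(t,J)\in\mathcal T$. Even vertices in the same one of $A$, $A'$ are never adjacent, so $J$ is a free triple, and clearly $t\in J^\perp$. Suppose that $w\in J^\perp$. If $w$ were in the same graph as $J$, it would be an odd vertex with three neighbours in that graph, which is impossible. So $w$ is in the other graph. As the members of $J$ are even, $w$ is joined to each of them in the graph of $\mathcal T$. By Lemma 5 iii), $w=t$. $\square$

## 4. A vanishing theorem.

**Theorem 7.** *Let $M$ be a $\mathbb Z[1/2]\Gamma$-module such that $M_J=0$ for every $(t,J)\in\mathcal T$. Then*
$$H_3(K;M_\bullet)=H_2(K;M_\bullet)=0.$$

**Proof.** Orient the tetrahedra of $K$ using the orientation of $U$, and the triangles of $F$ using that of $F$. The sum of all the tetrahedra then has boundary $2[F]$. A 3-cycle with coefficients in $M$ has the same coefficient $x$ on every tetrahedron, because $U$ is connected. Then $2x=0$, and so $x=0$. Thus $H_3(K;M_\bullet)=0$.

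Let $z$ be a cycle in $C_2(K;M_\bullet)$, and write $z_\theta$ for its coefficient on the triangle $\theta$. Call a simplex of $U$, or of a covering space of $U$, *inner* if it does not lie in the boundary. The cells dual to the inner simplices form a complex homotopy equivalent to $U$. The coefficients of $z$ on the inner triangles define a 1-cochain on this complex. It is a cocycle, because $\partial z$ vanishes on the inner edges.

Let $\alpha:\pi_1(U)\to M$ be the homomorphism determined by this cocycle, and let $\widehat U$ be the covering space corresponding to its kernel. On $\widehat U$ the cocycle becomes a coboundary. So there is a function $h$ from the tetrahedra of $\widehat U$ to $M$ such that

$(*)$ *each inner triangle of $\widehat U$ has the same coefficient in $\partial\bigl(\sum h(\tau)\tau\bigr)$ as its image has in $z$.*

With a suitable choice of sign for $\alpha$, we have $h(\gamma\tau)=h(\tau)+\alpha(\gamma)$ for $\gamma\in\pi_1(U)$. We are free to add a constant to $h$. We shall show that, for the right constant, $h$ defines an element of $C_3(K;M_\bullet)$ with boundary $z$.

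*Step 1: the choice of constant.* For a triangle in $\partial\widehat U$, let $h$ also denote the value of $h$ on the tetrahedron containing it. Let $\theta$ be a triangle of $F$, and let $\theta_1,\theta_2$ be triangles of $\partial\widehat U$ lying over the two different lifts of $\theta$ to $\Sigma$. Define the *defect* of $(\theta,\theta_1,\theta_2)$ to be
$$z_\theta-h(\theta_1)-h(\theta_2).$$

Let $\theta'$ be the neighbour of $\theta$ in $F$ across an edge $\epsilon$. Let $\epsilon_i$ be the edge of $\theta_i$ over $\epsilon$, and let $\theta_i'$ be the neighbour of $\theta_i$ in $\partial \widehat U$ across $\epsilon_i$. We claim that $(\theta',\theta_1',\theta_2')$ has the same defect as $(\theta,\theta_1,\theta_2)$.

To see this, let $y$ be the image in $K$ of the sum of the terms $h(\tau)\tau$ for which $\tau$ contains $\epsilon_1$ or $\epsilon_2$. These tetrahedra map bijectively to the tetrahedra of $K$ containing $\epsilon$. By $(*)$, the cycle $z-\partial y$ has coefficient zero on every triangle containing $\epsilon$, other than $\theta$ and $\theta'$. Its coefficients on $\theta$ and $\theta'$ are therefore equal, and these are the two defects.

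Apply the claim repeatedly along a closed curve $c$ in $F-P^+$ that is in general position. The triangle $\theta$ returns to itself, while $h(\theta_1)+h(\theta_2)$ changes by $\alpha(c')+\alpha(c'')$. Hence $\alpha(c')+\alpha(c'')=0$. By Lemma 4, $\alpha$ vanishes on loops in the connected complex $f^{-1}(P)$, which therefore has a homeomorphic lift $Q$ in $\widehat U$.

For each triangle $\theta$ in $P$, take $\theta_1$ and $\theta_2$ to be its two lifts in $Q$. By the claim, the defect does not depend on $\theta$. Adding half of it to $h$, we may assume that all these defects are zero.

*Step 2: good vertices.* Let $v$ be a vertex of $\widehat U$, with image $\bar v\in V$. Any two tetrahedra containing $v$ can be joined by a chain of tetrahedra in which consecutive terms share an inner triangle containing $v$. The coefficient of $z$ on such a triangle is annihilated by $1+\bar v$. So by $(*)$ the element
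$$x(v)=(1+\bar v)\,h(\tau)$$
is the same for all tetrahedra $\tau$ containing $v$. Call $v$ *good* if $x(v)=0$. We make two observations.

a) *If $v\in Q$ and $\bar v\in B$, then $v$ is good.* Choose a triangle $\theta$ of $P$ containing $\bar v$. Only one point of $Q$ lies over $\bar v$, so both $\theta_1$ and $\theta_2$ contain $v$. Therefore
$$0=(1+\bar v)\bigl(z_\theta-h(\theta_1)-h(\theta_2)\bigr)=-2x(v).$$

b) *If $(\bar v,J)\in\mathcal T$, and $v$ has a good neighbour lying over each element of $J$, then $v$ is good.* Let $w$ be such a neighbour, and let $\tau$ be a tetrahedron containing $v$ and $w$. Since $\bar v$ and $\bar w$ commute,
$$(1+\bar w)\,x(v)=(1+\bar v)(1+\bar w)\,h(\tau)=(1+\bar v)\,x(w)=0.$$
Thus $x(v)\in M_J=0$.

*Step 3: every vertex is good.* Take the lift of $e_0$ that starts at the barycentre of the copy of $P_1$ in $Q$. Its link is the boundary of that copy of $P_1$. This link contains a lift of $e_0'$, and by a) it contains a good vertex over each point of $B$. By b), and induction along the sequence in Lemma 5 i), all interior even vertices of our lift of $e_0$ are good.

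Now suppose that all interior even vertices of some long edge $e$ of $\widehat U$ are good. By b) and Lemma 5 ii), every vertex of every long edge opposite to $e$ is good. By the same argument, so is every vertex of $e$. Thus all vertices of all blocks containing $e$ are good.

Any two blocks of $\widehat U$ are joined by a chain of blocks in which consecutive terms share a triangle, and hence a long edge. It follows that every vertex of $\widehat U$ is good.

*Step 4: conclusion.* We now know that $h(\tau)\in M_T$ whenever $\tau$ lies over the tetrahedron $T$ of $K$. Hence $\alpha(\gamma)=h(\gamma\tau)-h(\tau)$ lies in $M_T$ for every $T$. So it lies in $M_V$, which is zero. Thus $\widehat U=U$, and
$$y=\sum_\tau h(\tau)\,q(\tau)$$
is an element of $C_3(K;M_\bullet)$. By $(*)$, the cycle $z-\partial y$ is supported on $F$, and so it is a multiple of $[F]$. Its coefficients on the triangles of $P$ are the defects that were made zero in Step 1. Therefore $z=\partial y$. $\square$

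**Remark.** The number 2 is inverted at the points of $B$, whose links are projective planes. Lemma 4 is what allows a single choice of constant to make all $2000$ of these vertices good at once.

## 5. Finite quotients.

We need a finite quotient of $\Gamma$ with torsion-free kernel in which the elements $g_J$ have odd order. We obtain one by letting the generators act as transvections in characteristic two.

**Proposition 8.** *For every $n_0$ there is a homomorphism $\rho$ from $\Gamma$ to a finite group such that $\ker\rho$ is torsion-free and, for every $(t,J)\in\mathcal T$, the order of $\rho(g_J)$ is odd and greater than $n_0$.*

**Proof.** Let $\Bbbk$ be an algebraic closure of $\mathbb F_2$, and let $X$ be a $\Bbbk$-vector space with basis $\{\mathbf e_s,\mathbf f_s\mid s\in V\}$. For $s,t\in V$, put $x_{st}=0$ if $m(s,t)\le2$, and $x_{st}=1$ if $m(s,t)=3$. For the ordered pairs with $m(s,t)=\infty$, let the $x_{st}\in\Bbbk$ be independent parameters. Define linear forms $\lambda_s$ and linear maps $\rho(s)$ by
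$$\lambda_s(\mathbf e_t)=x_{st},\qquad \lambda_s(\mathbf f_t)=\delta_{st},\qquad \rho(s)\xi=\xi+\lambda_s(\xi)\,\mathbf e_s .$$

Each $\rho(s)$ is an involution, and $\rho(s)$ commutes with $\rho(t)$ when $m(s,t)=2$. When $m(s,t)=3$, the space $X$ is the direct sum of $\langle\mathbf e_s,\mathbf e_t\rangle$ and $\ker\lambda_s\cap\ker\lambda_t$. The product $\rho(s)\rho(t)$ has order three on the first summand and fixes the second. So $\rho$ is a representation of $\Gamma$. Its image is finite, since the parameters generate a finite field.

By Proposition 6, every non-trivial element of finite order in $\Gamma$ is conjugate to a product $s_1\cdots s_j$ of distinct generators, with $j\ge 1$. The image of $\mathbf f_{s_j}$ under this product involves $\mathbf e_{s_j}$ with coefficient one. Hence $\ker\rho$ is torsion-free, whatever the values of the parameters.

Let $J=\{a,b,c\}$ be a free triple, and put $X_J=\langle\mathbf e_a,\mathbf e_b,\mathbf e_c\rangle$. The image of $\rho(g_J)-1$ is contained in $X_J$. Consider the following two conditions.

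i) The characteristic polynomial $\chi$ of $\rho(g_J)$ on $X_J$ has distinct roots, none of them equal to 1.

ii) $\rho(g_J)^n\neq1$ for $1\le n\le n_0$.

Both are Zariski-open conditions on the parameters. To see that they can be satisfied, take $x_{ab}=x_{bc}=1$, $x_{ca}=y$ and $x_{ba}=x_{cb}=x_{ac}=0$. Then $\rho(g_J)-1$ acts on $X_J$ by the matrix
$$\begin{pmatrix}y&1&1\\ y&0&1\\ y&0&0\end{pmatrix},$$
whose characteristic polynomial is $\mu^3+y\mu^2+y$. The derivative of this polynomial is $\mu^2$, so i) holds whenever $y\ne0$. The trace of $\rho(g_J)$ on $X_J$ is $y+1$, so ii) holds for all but finitely many $y$.

Finitely many non-empty open subsets of an affine space over $\Bbbk$ have a common point. So we may choose the parameters to satisfy i) and ii) for all $J$ at once. Then $\rho(g_J)$ is annihilated by the separable polynomial $(\mu-1)\chi(\mu)$, and so it is diagonalisable. Every non-zero element of $\Bbbk$ has odd multiplicative order, and hence $\rho(g_J)$ has odd order. $\square$

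## 6. The group $G$.

**Theorem 9.** *There is a group $G$ with a finite four-dimensional Eilenberg–Mac Lane space such that $H_4(G;\mathbb F_2)\ne0$ and, for every non-zero ring $R$,*
$$\mathrm{cd}_RG=\begin{cases}2&\text{if }2R=R,\\ 4&\text{if }2R\neq R.\end{cases}$$
*In particular, $\mathrm{cd}\,G=4$ and $\mathrm{cd}_{\mathbb Q}G=2$.*

**Proof.** By Lemma 1 and Proposition 6, the elements $g_J$ for $(t,J)\in\mathcal T$ have rank one. Let $g_1,\ldots,g_r$ be chosen from among them to represent their commensurability classes, and let $E_i$ and $\Phi$ be as in Theorem 2. For each $i$, and each $\varphi\in\Phi\cap E_i$ of infinite order, choose a positive power of $g_i$ that lies in $\langle\varphi\rangle$. Let $n_0$ exceed all the exponents so chosen. Take $\rho$ as in Proposition 8, and put
$$\Gamma_1=\ker\rho,\qquad N_i=\Gamma_1\cap E_i .$$

Each $N_i$ is normal of finite index in $E_i$ and is torsion-free, so it is infinite cyclic. By the choice of $n_0$, it is disjoint from $\Phi$. Let $N$ be the normal closure of the $N_i$ in $\Gamma$, so that $N\le\Gamma_1$, and define
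$$G=\Gamma_1/N.$$
Each $E(g_J)$ is conjugate to some $E_i$, and $\Gamma_1$ is normal, so $N$ contains $\Gamma_1\cap E(g_J)$. In particular, *$N$ contains an odd power of every $g_J$.*

We next construct an Eilenberg–Mac Lane space. The group $G$ acts freely and cocompactly on $D/N$, which is a $K(N,1)$. Let $n_i$ generate $N_i$, and let $c_i$ be an edge loop in $D/N$ representing it. By Theorem 2, $N$ is free with basis the elements $tn_it^{-1}$, for $1\le i\le r$ and $t\in T_i$. If $\gamma\in tE_iN$, then the loop $\gamma c_i$ represents a conjugate in $N$ of $tn_i^{\pm1}t^{-1}$.

Since $\Gamma_1\cap E_iN=N_iN=N$, the group $G$ acts freely on $\Gamma/E_iN$, with finitely many orbits. For each $i$ and each orbit, choose a coset $\gamma E_iN$ in the orbit, and attach a 2-cell to $D/N$ along each $G$-translate of $\gamma c_i$. Call the resulting complex $Y$. We have attached exactly one 2-cell for each element of a basis of $N$. As $D/N$ is homotopy equivalent to a wedge of circles indexed by that basis, $Y$ is contractible. Thus $Y/G$ is a finite $K(G,1)$, obtained from $D/\Gamma_1$ by attaching 2-cells.

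Every triangle of $K$ lies in exactly two tetrahedra, so every 3-cell of $D$ lies in exactly two 4-cells. The sum of the 4-cells of $Y/G$ is therefore a non-zero cycle modulo two, and $H_4(G;\mathbb F_2)\ne0$. If $2R\ne R$, it follows that
$$H^4(G;R/2R)\cong\mathrm{Hom}\bigl(H_4(G;\mathbb F_2),R/2R\bigr)\neq0,$$
and so $\mathrm{cd}_RG=4$.

Now let $R=\mathbb Z[1/2]$. Since $Y$ differs from $D/N$ only in its 2-cells,
$$H^j(G;RG)\cong H^j_c(Y;R)\cong H^j_c(D/N;R)\qquad\text{for }j\ge3.$$
Let $I$ be any injective $R$-module, and let $M$ be as in Lemma 3. Suppose that $(t,J)\in\mathcal T$ and $\phi\in M_J$. Then $g_J\phi=(-1)^3\phi=-\phi$. But an odd power of $g_J$ lies in $N$, and so acts trivially on $M$. Hence $\phi=-\phi$, and $M_J=0$.

By Theorem 7 and Lemma 3, the modules $H^3(G;RG)$ and $H^4(G;RG)$ have no non-zero homomorphism to any injective $R$-module. They are therefore zero. For a group with a finite Eilenberg–Mac Lane space, $\mathrm{cd}_RG$ is the greatest $j$ for which $H^j(G;RG)\neq0$ ([2], VIII.6). So $\mathrm{cd}_{\mathbb Z[1/2]}G\le2$.

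Any ring $R$ with $2R=R$ is a $\mathbb Z[1/2]$-algebra, and so $\mathrm{cd}_RG\le2$ for all such $R$. By Dunwoody's theorem ([7], IV.3.13), a torsion-free group of dimension at most one over a non-zero ring is free. As $G$ is torsion-free and not free, $\mathrm{cd}_RG=2$. $\square$

**Corollary 10.** *Let $r$ and $d$ be integers with $1\le r\le d\le2r$, and suppose that $d\neq2r$ if $r$ is odd. There is a group with a finite $d$-dimensional Eilenberg–Mac Lane space whose cohomological dimension is $d$ over $\mathbb Z$ and over $\mathbb F_2$, and is $r$ over every field of characteristic other than two.*

**Proof.** Let $\Delta$ be the group of [8], Theorem 15. It has a finite three-dimensional Eilenberg–Mac Lane space, and its dimension is three over $\mathbb F_2$ and two over fields of other characteristics. Write $d-r=2a+b$ with $b\in\{0,1\}$. The hypotheses imply that $c=r-2a-2b\ge0$.

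By the Künneth theorem for cohomology with group ring coefficients, dimension over a field is additive on direct products of groups with finite Eilenberg–Mac Lane spaces. So $G^a\times\Delta^b\times\mathbb Z^c$ has the required properties. $\square$

## 7. Two negative results.

The first result explains why we had to pass to a quotient of $\Gamma$.

**Proposition 11.** *Let $(\Gamma,V)$ be any Coxeter system whose nerve $K$ has dimension three. If $\mathrm{vcd}\,\Gamma=4$, then $\mathrm{vcd}_{\mathbb Q}\Gamma\ge3$.*

**Proof.** Suppose that $\mathrm{vcd}_{\mathbb Q}\Gamma\le2$. By [8], Theorem 2 d), applied to special subgroups, the full subcomplexes of $K$ have no rational homology above degree one. Comparing $K$ with the full subcomplex on $V-\{v\}$, we see that the link of each vertex $v$ has $H_2(\mathrm{lk}\,v;\mathbb Q)=0$. By [8], Theorem 2 a), $K$ is not homotopy equivalent to a 2-complex.

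Collapse tetrahedra through free triangles for as long as possible; some tetrahedra must remain. Discard the simplices lying in no remaining tetrahedron, split each vertex according to the components of its link, and pass to a component $L$. None of these operations creates rational second homology in the complex or in a vertex link. Hence $\chi(L)\le1$, and $\chi(\mathrm{lk}\,v)\le1$ for each vertex $v$ of $L$.

Let $f_i$ be the number of $i$-simplices of $L$. Each triangle lies in at least two tetrahedra, so $2f_3\ge f_2$. Also $\sum_v\chi(\mathrm{lk}\,v)=2f_1-3f_2+4f_3$. Therefore
$$\chi(L)=\sum_v\Bigl(1-\tfrac12\chi(\mathrm{lk}\,v)\Bigr)+\Bigl(f_3-\tfrac12f_2\Bigr)\ge\tfrac12f_0\ge2,$$
a contradiction. $\square$

Dicks and Leary constructed a finitely generated group of dimension three over $\mathbb Z$ and two over every field. Proposition 9 of [8] shows that such a group cannot be of type $FP$, and Question 2 there asks whether it can be of type $FP_2$ or finitely presented. In these dimensions it cannot.

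**Proposition 12.** *Let $H$ be a group of type $FP_n$, where $n\geq 1$. If $\mathrm{cd}_{\mathbb F}H\le n$ for every prime field $\mathbb F$, then $\mathrm{cd}\,H\le n$.*

**Proof.** Take a free resolution $P_*$ of $\mathbb Z$ over $\mathbb ZH$ that is finitely generated up to degree $n$. Let $S$ and $\Omega$ be the image and kernel of $P_n\to P_{n-1}$. Both are free abelian, and $S\otimes\mathbb F$ is projective over $\mathbb FH$ for every prime field $\mathbb F$.

Since $S$ is finitely generated, we may clear denominators in a splitting of $P_n\otimes\mathbb Q\to S\otimes\mathbb Q$. This shows that some positive integer annihilates $\mathrm{Ext}^1_{\mathbb ZH}(S,\Omega)$. On the other hand, for each prime $p$,
$$\mathrm{Ext}^1_{\mathbb ZH}(S,\Omega/p\Omega)\cong\mathrm{Ext}^1_{\mathbb F_pH}(S/pS,\Omega/p\Omega)=0,$$
so multiplication by $p$ on $\mathrm{Ext}^1_{\mathbb ZH}(S,\Omega)$ is surjective. A divisible group of finite exponent is zero. Hence $P_n\to S$ splits, and $S$ is projective. $\square$

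## 8. Further questions.

1) Is there a torsion-free group with $\mathrm{cd}>2\,\mathrm{cd}_{\mathbb Q}$? The strongest answer would be a group with $\mathrm{cd}_{\mathbb Q}=2$ and $\mathrm{cd}=d$ for every $d\geq 2$. The first cases that we leave undecided are $(\mathrm{cd}_{\mathbb Q},\mathrm{cd})=(2,5)$ and $(3,6)$.

2) Is there a hyperbolic group as in Theorem 9? Our $\Gamma$ is not hyperbolic, since the odd vertices on two opposite long edges generate a direct product of two infinite groups.

3) For an odd prime $p$, is there a torsion-free group of dimension four over $\mathbb F_p$ and two over $\mathbb Q$? Our relators reverse the orientation of the 4-cells, and so they preserve a fundamental class only modulo two.

4) We have made no attempt to keep $G$ small. It would be interesting to find an example with a presentation as explicit as that of the group $\Delta$ in [8].
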